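\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Abstract homomorphisms to countable groups]{Abstract homomorphisms from \v{C}ech-complete groups to countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
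We determine the countable groups $G$ such that every abstract homomorphism from a completely metrizable group to $G$ maps some normal open subgroup to a finite group. They are exactly the groups which contain no copy of $\Q$, no Pr\"ufer group and no infinite elementary abelian group. The answer is the same for \v{C}ech-complete domains and for the Hawaiian earring group. It follows that a countable group is cm-slender, or n-slender, if and only if it is torsion-free and does not contain $\Q$.

We also show that, for countable targets and actions of general type, acylindricity can be removed from a theorem of Bogopolski and Corson on groups acting on hyperbolic spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\varphi:H\rightarrow G$ be an abstract homomorphism from a topological group to a discrete group. We call $\varphi$ \emph{almost continuous} if $\varphi(V)$ is finite for some normal open subgroup $V\leqslant H$. Which properties of $G$ force this to happen?

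Dudley~\cite{Du} proved that homomorphisms from completely metrizable or locally compact groups to free groups are continuous. Bogopolski and Corson~\cite[Theorem A]{BC} showed that, for completely metrizable $H$, the map $\varphi$ is almost continuous as soon as some element of $\varphi(H)$ is loxodromic for an acylindrical action of $G$ on a hyperbolic space. They deduced that all homomorphisms from such $H$ to mapping class groups, and to outer automorphism groups of one-ended hyperbolic groups, are almost continuous.

Two later results replace geometry by algebraic assumptions. For locally compact $H$, Keppeler, M\"oller and Varghese~\cite{KMV} found a normal open subgroup with torsion image, provided that $G$ contains no copy of $\Q$, $\Z_p$ or $\Z(p^\infty)$ and has artinian torsion subgroups. Their proof rests on the structure theory of locally compact groups. For completely metrizable $H$, Conner, Corson and Kent~\cite{CCK} found an open subgroup with torsion image, provided that $|G|<2^{\aleph_0}$ and $G$ is residually of finite exponent.

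We show that, for countable $G$, the only obstructions to almost continuity are the abelian groups
\[
\Q,\qquad \Z(p^\infty),\qquad \textstyle\bigoplus_{\N}\Z/p\Z\qquad (p\text{ prime}).\tag{$*$}
\]
Recall that a space is \emph{\v{C}ech-complete} if it is a $G_\delta$ subset of a compact Hausdorff space. All completely metrizable and all locally compact Hausdorff spaces have this property. Below, a \emph{neighborhood} in a group means a neighborhood of the identity.

\begin{bigtheorem}\label{A}
Let $H$ be a \v{C}ech-complete topological group and let $\varphi:H\rightarrow G$ be an abstract homomorphism to an arbitrary group. Suppose that some neighborhood in $H$ has countable image. Then exactly one of the following holds.
\begin{enumerate}
\item There is a normal open subgroup $V\leqslant H$ with finite $\varphi(V)$.
\item Some subgroup of $G$ isomorphic to one of the groups $(*)$ lies in the image of every neighborhood.
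\end{enumerate}
\end{bigtheorem}

Each of the groups $(*)$ does occur, so we obtain a classification. It also covers the Hawaiian earring group $\HEG$, whose subgroups $\HEG^n$ are recalled in Section~\ref{Systems}.

\begin{bigtheorem}\label{B}
For a countable group $G$ the following are equivalent.
\begin{enumerate}
\item No subgroup of $G$ is isomorphic to one of the groups $(*)$.
\item Every homomorphism from a \v{C}ech-complete group to $G$ is almost continuous.
\item Every homomorphism from a completely metrizable group to $G$ is almost continuous.
\item Every homomorphism $\HEG\rightarrow G$ maps some $\HEG^n$ to a finite group.
\end{enumerate}
\end{bigtheorem}

Besides mapping class groups, this applies to $\Out(F_n)$, $\operatorname{GL}_n(\Z)$ and all CAT(0) groups (Corollary~\ref{Examples}).

A group $G$ is \emph{cm-slender}~\cite{CC} if all homomorphisms from completely metrizable groups to $G$ have open kernel. It is \emph{n-slender}~\cite{Ed} if each homomorphism $\HEG\rightarrow G$ kills some $\HEG^n$. By a theorem of S\k{a}siada~\cite{Sa}, a countable abelian group is slender if and only if it is torsion-free and does not contain $\Q$. Whether the same criterion describes countable n-slender groups is an open question recorded in~\cite{Co}; the positive answer is sometimes called Conner's conjecture. The analogue for locally compact domains was settled in~\cite{CV}, and the residually finite case in~\cite{CCK}. We prove the criterion in general.

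\begin{bigtheorem}\label{C}
A countable group is n-slender if and only if it is cm-slender, if and only if it is torsion-free and does not contain $\Q$.
\end{bigtheorem}

Our last theorem is geometric and needs no assumption on subgroups. An isometric action on a hyperbolic space has \emph{general type} if there are two loxodromic elements without a common fixed point on the boundary.

\begin{bigtheorem}\label{D}
Let $H$ and $\varphi$ be as in Theorem~\ref{A}. Then there is a normal open subgroup $V\leqslant H$ such that $\varphi(V)$ has bounded orbits in every general type action of $\varphi(H)$ on a hyperbolic space.
\end{bigtheorem}

\begin{remark}
Countability cannot be omitted. For Theorems~\ref{A}--\ref{C}, consider the identity map of $\Z^{\N}$, and for Theorem~\ref{D} that of $\operatorname{PSL}_2(\mathbb R)$. We do not reprove~\cite[Theorem A]{BC} for uncountable targets; there acylindricity is what provides a neighborhood with small image.

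General type is also needed. Let $\Z$ act on $\mathbb R$ by powers of $2$. A $\Q$-linear retraction $\mathbb R\rightarrow\Q$ induces a map $\mathbb R\rtimes\Z\rightarrow\Q\rtimes\Z<\operatorname{PSL}_2(\mathbb R)$, and the image of each open subgroup has unbounded orbits in the hyperbolic plane.
\end{remark}

\begin{remark}
In~\cite[Theorem A]{BC} and~\cite[Theorem 1]{CCK}, locally countably compact domains are also allowed. That case cannot hold as stated. The free abelian group of rank $2^{\aleph_0}$ has a countably compact Hausdorff group topology; this was proved in~\cite{Tk} under the continuum hypothesis and in~\cite{TR} in ZFC. Its open subgroups have finite index, so a projection onto $\Z$ is not almost continuous. The difficulty is that a continuous image of a countably compact set need not be closed.
\end{remark}

The proofs study the intersection $D$ of the images of all neighborhoods. Every countable triangular system of equations over $D$ is solvable in $D$. The classical arguments of Higman~\cite{Hi} and Dudley~\cite{Du} use a single chain of equations $x_n=a_nx_{n+1}^{m_n}$. Our main tool is to let one chain serve as a parameter in the coefficients of another. This allows us to prescribe $x_j$ as a function of $x_{j+1}$, one argument at a time, and so to force an infinite decreasing sequence of natural numbers.

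We leave two natural questions open.

\medskip
\noindent{\bf Problem 1.} {\it Is the group $D$ always virtually solvable when it is countable? Does Theorem~\ref{B} hold for all groups of cardinality less than $2^{\aleph_0}$?}
\medskip

Section~\ref{Systems} reduces the theorems to statements about equations. Section~\ref{Interpolation} introduces the parameter method and proves Theorem~\ref{D}. In Sections~\ref{Minimal} and~\ref{Reduced} we show that, if $D$ has no nontrivial divisible subgroups, then its quotients have many abelian or locally finite normal subgroups. Section~\ref{Finiteness} finishes the analysis of $D$ by a linear argument. Theorems~\ref{A}--\ref{C} and some applications are deduced in Section~\ref{Applications}.

\section{Triangular systems of equations}\label{Systems}

We set $\N=\{1,2,\dots\}$ and $[x,y]=xyx^{-1}y^{-1}$. A \emph{polynomial} over a group $D$ is an element of $D\ast F(X)$, where $X$ is a set of variables. Its \emph{coefficients} are the elements of $D$ which occur in it. A tuple of polynomials defines a \emph{polynomial map} between Cartesian powers of $D$. A \emph{tower} is a system of equations $y_n=f_n(y_{n+1})$, $n\in\N$, where $f_n:D^{k_{n+1}}\rightarrow D^{k_n}$ are polynomial maps.

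\begin{definition}
A system $x=w_x$ $(x\in X)$, where $w_x\in D\ast F(X)$, is \emph{triangular} if $X$ is countable and can be linearly ordered so that each $w_x$ involves only variables greater than $x$.

The group $D$ is \emph{t-complete} if every triangular system over $D$ has a solution in $D$. It is \emph{weakly t-complete} if this holds for those triangular systems in which all $w_x$ lie in the normal closure of $D$ in $D\ast F(X)$.
\end{definition}

Towers are triangular. Groups in which all towers with one unknown on each level are solvable were introduced by Herfort and Hojka~\cite{HH} under the name Higman-complete.

\begin{lemma}\label{Basic}
\begin{enumerate}
\item Both properties pass to quotients, and weak t-completeness passes to normal subgroups.
\item If every tower over $D$ is solvable, then $D$ is t-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For quotients, lift the coefficients. If $N$ is normal in $D$ and all $w_x$ lie in the normal closure of $N$, then every solution in $D$ lies in $N$.

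(2) Exhaust $X$ by finite sets $X_1\subseteq X_2\subseteq\dots$ such that $X_{n+1}$ contains the variables of $w_x$ for all $x\in X_n$. Let $Z_n\subseteq D^{X_{n+1}}$ be the solution set of the equations indexed by $X_n$. Successive substitution shows that $Z_n$ is the graph of a polynomial map $D^{X_{n+1}\setminus X_n}\rightarrow D^{X_n}$. With these parametrizations the restriction maps $Z_{n+1}\rightarrow Z_n$ are polynomial. A solution of the resulting tower solves the system.
\end{proof}

We use the standard description of $\HEG$ (see~\cite{Ed} or~\cite[Section 2]{BC}). Its elements are represented by linearly ordered words in the letters $a_i^{\pm1}$, $i\in\N$, in which each letter occurs finitely often. Two words are identified if, for every $n$, deleting all letters with $i>n$ gives the same element of the free group. The subgroup $\HEG^n$ consists of the elements represented by words in the letters with $i>n$. By a \emph{neighborhood} in $\HEG$ we mean a subset containing some $\HEG^n$.

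The next lemma is a form of the usual diagonal argument.

\begin{lemma}\label{Solving}
Let $H$ be \v{C}ech-complete or $H=\HEG$. Suppose that at step $n=1,2,\dots$ we are given a neighborhood $W_n$, we answer with a neighborhood $U_n$, and we are then given a polynomial map $F_n:H^{k_{n+1}}\rightarrow H^{k_n}$ whose coefficients lie in $U_n$ and with $F_n(1)\in U_n^{k_n}$. We can answer so that there exist $h_n\in W_n^{k_n}$ with $h_n=F_n(h_{n+1})$ for all $n$.
\end{lemma}

\begin{proof}
Put $h_{j,n}=F_j\circ\dots\circ F_n(1)$ for $j\leqslant n$.

First let $H=\bigcap O_n$, where $O_1\supseteq O_2\supseteq\dots$ are open in a compact Hausdorff space $K$. By continuity and regularity, we can choose an open $U_n$ such that:
\begin{itemize}
\item the closure of $U_n$ in $H$ lies in $W_n$;
\item $F_{n-1}(U_n^{k_n})\subseteq U_{n-1}^{k_{n-1}}$ if $n>1$;
\item for $j<n$, each coordinate of $F_j\circ\dots\circ F_{n-1}$ maps $U_n^{k_n}$ to a set whose closure in $K$ lies in $O_n$.
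\end{itemize}
Let $h_j\in K^{k_j}$ be the limit of $(h_{j,n})_n$ along a fixed nonprincipal ultrafilter. Its coordinates lie in every $O_n$, hence in $H$, and hence in $W_j$. The equations hold by continuity.

For $\HEG$ take $U_n=\HEG^{l_n}\subseteq W_n$ with $l_1<l_2<\dots$. Represent the coefficients of $F_n$ by words in the letters with $i>l_n$, and substitute without cancelling. Then the words representing $h_{j,n+1}$ arise from those representing $h_{j,n}$ by inserting letters with $i>l_{n+1}$. Their unions are words and define $h_j\in U_j^{k_j}$. The equations hold, since they hold after deleting all letters with $i>n$, for every $n$.
\end{proof}

The first assertion below is due to Cannon and Conner~\cite[Theorem 4.4]{CaC} for $\HEG$, and to Conner and Corson~\cite[Proposition 3.5]{CC} for completely metrizable and locally compact groups.

\begin{proposition}\label{Stable}
Let $H$ be \v{C}ech-complete or $H=\HEG$, and let $\varphi:H\rightarrow G$ be a homomorphism which maps some neighborhood $W$ to a countable set. Let $D$ be the intersection of the images of all neighborhoods. Then $D=\varphi(U)$ for some neighborhood $U$, and $D$ is a countable t-complete subgroup of $G$. If $H$ is \v{C}ech-complete, then $\varphi^{-1}(D)$ is a normal open subgroup of $H$.
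\end{proposition}

\begin{proof}
Write $\varphi(W)=\{d_1,d_2,\dots\}$ and suppose that no neighborhood has image $D$. We apply Lemma~\ref{Solving} with $W_1=W$ and $F_n(t)=u_nt$. Given $U_n$, there are $u\in U_n$ and a neighborhood $W_{n+1}$ with $\varphi(u)\notin\varphi(W_{n+1}W_{n+1}^{-1})$. The sets $\varphi(uW_{n+1})$ and $\varphi(W_{n+1})$ are disjoint. So we can choose $u_n\in\{1,u\}$ with $d_n\notin\varphi(u_1\cdots u_nW_{n+1})$. The resulting $h_1\in W$ satisfies $\varphi(h_1)\neq d_n$ for all $n$, a contradiction.

Thus $D=\varphi(U)$ for some $U$. Clearly $D$ is a subgroup, and it is normal in $\varphi(H)$ if $H$ is a topological group. This gives the last assertion. Finally, each element of $D$ has preimages in every neighborhood. Hence every tower over $D$ lifts, step by step, to a tower as in Lemma~\ref{Solving} with $W_n=U$. Applying $\varphi$ to its solution and using Lemma~\ref{Basic}, we see that $D$ is t-complete.
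\end{proof}

\section{Interpolation and the proof of Theorem~\ref{D}}\label{Interpolation}

For $r\in\N$ we set
\[
\pi_r(u;z_1,\dots,z_{2r})=\prod_{i=1}^{r}\bigl(z_{2i-1}uz_{2i-1}^{-1}\bigr)\bigl(z_{2i}u^{-1}z_{2i}^{-1}\bigr).
\]
This word is trivial when $u=1$, and we use it as a switch.

\begin{lemma}\label{Switch}
Let $Q$ be a countable group. Let $\mathcal L_1\supseteq\mathcal L_2\supseteq\dots$ be families of infinite subsets of $Q$, with $Q\in\mathcal L_n$ for all $n$. Suppose that for all $n\in\N$ and $c\in Q$ there exist $n',r\in\N$ such that
\[
c\,\pi_r(u;Y_1,\dots,Y_{2r})\in\mathcal L_n\quad\text{whenever }u\neq1\text{ and }Y_1,\dots,Y_{2r}\in\mathcal L_{n'}.
\]
Then $Q$ is not weakly t-complete.
\end{lemma}

\begin{proof}
Enumerate $Q=\{e_1,e_2,\dots\}$ without repetition and fix $a\neq1$. Take $n'$ and $r$ for $n=1$ and $c=1$. Put $n_1=n'$, $d_1=2r$ and $f_0(y)=\pi_r(a;y)$. We construct numbers $n_k,d_k$ and polynomial maps $f_k:Q\times Q^{d_{k+1}}\rightarrow Q^{d_k}$ such that the polynomials
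\[
P_1(x,y)=f_0(y),\qquad P_{k+1}(x,y)=P_k(x,f_k(x,y))
\]
have the following property:
\begin{quote}
If $e\notin\{e_1,\dots,e_{k-1}\}$ and $Y_1,\dots,Y_{d_k}\in\mathcal L_{n_k}$, then the set $P_k(e,Y_1\times\dots\times Y_{d_k})$ is infinite.
\end{quote}
This holds for $k=1$. Given $P_k$, choose $c\in Q^{d_k}$ with $P_k(e_k,c)\notin\{e_1,\dots,e_k\}$. Let $n_i',r_i$ be the numbers provided for $n_k$ and the $i$-th coordinate $c_i$ of $c$. Let the $i$-th coordinate of $f_k(x,y)$ be $c_i\,\pi_{r_i}(xe_k^{-1};y^{(i)})$, where the $y^{(i)}$ are disjoint blocks of variables. The property then holds for $k+1$ with $n_{k+1}=\max n_i'$. Moreover, $f_k(e_k,y)=c$ for all $y$.

Take tuples of unknowns $y_{j,k}$ of length $d_k$, abbreviate $x_j=f_0(y_{j,1})$, and consider the system
\[
y_{j,k}=f_k(x_{j+1},y_{j,k+1})\qquad(j,k\in\N).
\]
It is triangular for the lexicographic order. Its right-hand sides become trivial when all coefficients are replaced by $1$. In a solution, $x_{j+1}=e_k$ implies $x_j=P_k(e_k,y_{j,k})\notin\{e_1,\dots,e_k\}$. So the indices of $x_1,x_2,\dots$ strictly decrease, which is impossible.
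\end{proof}

We need the following standard facts about isometric actions on hyperbolic spaces, not necessarily proper (see~\cite[Section 8]{Gr} and~\cite[Chapters 6 and 7]{DSU}).
\begin{itemize}
\item If a group has unbounded orbits and is not of general type, then its normalizer preserves a set of one or two boundary points. A group of general type preserves no such set.
\item The limit set $\Lambda$ of a group of general type is Hausdorff and has no isolated points. For all nonempty open $U,U'\subseteq\Lambda$, the group contains a loxodromic element with repelling point in $U$ and attracting point in $U'$. A high power of this element maps $\Lambda\setminus U$ into $U'$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $D$ be as in Proposition~\ref{Stable} and put $V=\varphi^{-1}(D)$. Suppose that $D$ has unbounded orbits in a general type action of $\varphi(H)$. Being normal, $D$ has general type itself. Let $Q$ be its image in the homeomorphism group of its limit set $\Lambda$. Then $Q$ is countable and t-complete.

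Let $\mathcal L$ consist of all $Y\subseteq Q$ such that, for all nonempty open $U,U'\subseteq\Lambda$, some $y\in Y$ maps $\Lambda\setminus U$ into $U'$. We have $Q\in\mathcal L$, and $\mathcal L$ is invariant under left translations. The members of $\mathcal L$ are infinite, since $\Lambda$ contains infinitely many disjoint nonempty open sets.

We claim that $\pi_1(u;Y_1,Y_2)\in\mathcal L$ for $u\neq 1$ and $Y_1,Y_2\in\mathcal L$. Choose a nonempty open $W$ with $uW\cap W=\emptyset$. Given $U$ and $U'$, shrink them to be disjoint. Take $y_i\in Y_i$ with $y_1(\Lambda\setminus W)\subseteq U'$ and $y_2(\Lambda\setminus W)\subseteq U$. Then $y_2^{-1}(\Lambda\setminus U)\subseteq W$, so $y_2u^{-1}y_2^{-1}$ maps $\Lambda\setminus U$ into $U$. Similarly, $y_1uy_1^{-1}$ maps $\Lambda\setminus U'$, which contains $U$, into $U'$. This proves the claim.

Lemma~\ref{Switch} with $\mathcal L_n=\mathcal L$ gives a contradiction.
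\end{proof}

\section{Minimal normal subgroups}\label{Minimal}

Let $S$ be a non-abelian minimal normal subgroup of a group $Q$, and suppose that $S$ is countable and weakly t-complete. Then $S$ is perfect and has trivial center. Fix $a\in S\setminus\{1\}$. Let $\Sigma$ be the set of $Q$-conjugates of $a^{\pm1}$, and let $|\cdot|$ be the word length on $S$ with respect to $\Sigma$.

For $x,u\in S$ we write $x\preceq_r u$ if $x$ is a product of at most $r$ elements $wu^{\pm1}w^{-1}$ with $w\in S$ and $|w|\leqslant r$. This relation is invariant under simultaneous conjugation by $Q$. Also, $x\preceq_r y\preceq_{r'}u$ implies $x\preceq_{2rr'}u$.

For $u\in S\setminus\{1\}$ we put
\[
\Theta(u)=\bigl\{[u',[s,z]]^{\pm1}\ \big|\ u'\text{ is a $Q$-conjugate of }u,\ s\in\Sigma,\ z\in S\bigr\}.
\]
The elements $[s,z]$ generate $S$. Hence the $Q$-invariant set $\Theta(u)$ contains a nontrivial element, and so it generates $S$ as well.

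\begin{lemma}\label{Open}
There exist $g\in S\setminus\{1\}$, a proper subgroup $O<S$ and $r\in\N$ such that:
\begin{enumerate}
\item if $u,z\in S$, $s\in\Sigma$ and $[u,[s,z]]\notin O$, then $g\preceq_r u$;
\item for each $u\in S\setminus\{1\}$ there is $h\in Q$ with $hgh^{-1}\preceq_r u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof polynomials have one variable and coefficients in $S$, and are evaluated on $S$. Call a polynomial \emph{balanced} if its exponent sum is zero.

There exist a nonconstant balanced $p_0$ and $d\in S$ such that, for every balanced $q$, the map $p_0\circ q$ is constant or takes the value $d$. Otherwise, starting with $q_0(y)=[a,y]$, we could choose balanced $q_1,q_2,\dots$ such that $q_0\circ\dots\circ q_n$ is nonconstant and omits the $n$-th element of $S$. Then the system $x_n=q_n(x_{n+1})$, $n\geqslant0$, would have no solution.

Since commutators generate $S$, there are $y_0,c\in S$ such that $p(y)=p_0(y_0[c,y])$ is nonconstant. For every polynomial $q$, the map $p\circ q$ is constant or takes the value $d$.

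We have $p(y)=P(t)$ for a polynomial $P$, where $t=yc^{-1}y^{-1}$ has length $|c|$. For $h\in S$, the word $p(hy)=P(hth^{-1})$ arises from $P(t)$ by inserting a fixed number of letters $h^{\pm1}$. Moving these letters to the right conjugates them by suffixes of $P(t)$, whose lengths are bounded independently of $y$. So there is $r_0$ such that
\[
p(y)^{-1}p(hy)\preceq_{r_0}h\qquad\text{for all }y,h\in S.\tag{4.1}
\]

Choose a value $b\neq d$ of $p$, and put $g=b^{-1}d$, $X=p^{-1}(b)$ and $O=\{h\in S\mid hX=X\}$. Since $\emptyset\neq X\neq S$, the subgroup $O$ is proper. Suppose that $[u,[s,z]]\notin O$. Then there are $y\in X$ and $\varepsilon=\pm1$ such that the map
\[
z'\mapsto p\bigl([u,[s,z']]^{\varepsilon}y\bigr)
\]
takes the value $b$ at $1$ and a different value at $z$. Hence it takes the value $d$ at some $z'$. By (4.1), $g\preceq_{r_0}[u,[s,z']]\preceq_2u$. This proves (1) with $r=4r_0$.

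Statement (2) follows from (1) by conjugation, since $\Theta(u)\not\subseteq O$.
\end{proof}

\begin{proposition}\label{Simple}
Let $T$ be a countable weakly t-complete simple group. Suppose that there are $m,C\in\N$ and a finite set $F\subseteq T$ such that each $m$-th power in $T$ is a product of at most $C$ conjugates of elements of $F$. Then $T$ is finite.
\end{proposition}

\begin{proof}
Suppose that $T$ is infinite. Then it is non-abelian, and we apply Lemma~\ref{Open} with $Q=S=T$. We write $\preceq$ for $\preceq_k$ when $k$ can be chosen independently of the varying elements $u,v,x,h$ below.

\medskip
{\bf Claim 1.} If $x\preceq_r vxv^{-1}$, then $vxv^{-1}\preceq x$.

Indeed, conjugation gives $v^ixv^{-i}\preceq_r v^{i+1}xv^{-i-1}$ for all $i$. Thus $vxv^{-1}\preceq v^mxv^{-m}$. Since $|v^m|$ is bounded, $v^mxv^{-m}\preceq x$.

\medskip
{\bf Claim 2.} For each $v\in T$ there is $\theta\in\Theta(g)$ with $\theta\notin O$ and $v^{-1}\theta v\notin O$.

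The argument is a rearrangement like the one in Dicman's lemma. If $v\in O$, any $\theta\in\Theta(g)\setminus O$ works. Otherwise write $v\in\theta_1\cdots\theta_nO$ with $\theta_i\in\Theta(g)$ and $n\geqslant1$ minimal. If $\theta_1\in O$, then
\[
v\in(\theta_1\theta_2\theta_1^{-1})\cdots(\theta_1\theta_n\theta_1^{-1})O.
\]
If $v^{-1}\theta_1v\in O$, then $v=\theta_1^{-1}v(v^{-1}\theta_1v)\in\theta_2\cdots\theta_nO$. Both contradict minimality, so we can take $\theta=\theta_1$.

\medskip
{\bf Claim 3.} We have $hgh^{-1}\preceq u$ for all $h\in T$ and all $u\neq1$.

Given $v$, write the element from Claim 2 as $\theta=[g',[s,z]]^{\pm1}$ with $g'$ conjugate to $g$. Lemma~\ref{Open}(1), applied to $\theta$ and to $v^{-1}\theta v$, gives $g\preceq_r g'$ and $vgv^{-1}\preceq_r g'$. By Claim 1, $g'\preceq vgv^{-1}$. Hence $g\preceq vgv^{-1}$ for all $v$. By Lemma~\ref{Open}(2), $g\preceq u$ for all $u\neq1$. Conjugating proves the claim.

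\medskip
Let $B_n=\{x\in T\mid |x|\leqslant n\}$, and let $\mathcal L_n$ be the family of subsets of $T$ which contain $B_n$. These sets are infinite, since $\Sigma$ is infinite. Fix $n$ and $c$. The elements of $c^{-1}B_n$ are products of boundedly many conjugates of $g^{\pm1}$. By Claim 3, there is $k$ such that $x\preceq_k u$ for all $x\in c^{-1}B_n$ and all $u\neq1$.

Given $u\neq1$, choose $s\in\Sigma$ with $[u,s]\neq1$, so that $x\preceq_k[u,s]$ for all such $x$. We have
\[
w[u,s]w^{-1}=\pi_1(u;w,ws),\quad w[u,s]^{-1}w^{-1}=\pi_1(u;ws,w),\quad 1=\pi_1(u;1,1).
\]
Therefore $B_n\subseteq c\,\pi_k(u;B_{k+1},\dots,B_{k+1})$. This contradicts Lemma~\ref{Switch}.
\end{proof}

We use Zelmanov's solution of the restricted Burnside problem~\cite{Ze} in the following form: a finitely generated group of finite exponent has a smallest subgroup of finite index.

\begin{proposition}\label{Exponent}
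A countable weakly t-complete group $K$ of finite exponent is locally finite.
\end{proposition}

\begin{proof}
Otherwise, by Zelmanov's theorem, $K$ contains a nontrivial finitely generated subgroup $\Gamma$ without nontrivial finite quotients. Let $X$ be its normal closure. By Zorn's lemma there is a maximal subgroup $Y$ among the normal subgroups of $K$ properly contained in $X$. Then $S=X/Y$ is a minimal normal subgroup of $Q=K/Y$. It contains an infinite image of $\Gamma$, so it is not locally finite. In particular, it is not abelian.

Take $g$ from Lemma~\ref{Open}, and let $T$ be the normal closure of $g$ in $S$. Let $u\in T\setminus\{1\}$, and let $T_u$ be its normal closure in $S$. By Lemma~\ref{Open}(2), $hTh^{-1}\leqslant T_u\leqslant T$ for some $h\in Q$. Since $h$ has finite order, $T_u=T$. Thus $T$ is a minimal normal subgroup of $S$.

The $Q$-conjugates of $T$ generate $S$, and distinct conjugates commute. So $T$ is simple. By Lemma~\ref{Basic} and Proposition~\ref{Simple}, $T$ is finite. Hence $S$ is locally finite, a contradiction.
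\end{proof}

\section{Quotients of reduced t-complete groups}\label{Reduced}

Call a group \emph{reduced} if it contains no copy of $\Q$ or of any $\Z(p^\infty)$. Equivalently, if $x_n=x_{n+1}^{n+1}$ for all $n\geqslant n_0$, then $x_n=1$ for all $n\geqslant n_0$. Call a nontrivial group \emph{prime} if $[M,M']\neq1$ for all nontrivial normal subgroups $M,M'$. The aim of this section is the following statement.

\begin{proposition}\label{Hyper}
Let $D$ be a countable reduced t-complete group, and let $\bar D$ be a quotient of $D$. Then every nontrivial normal subgroup of $\bar D$ contains a nontrivial normal subgroup of $\bar D$ which is abelian or has finite exponent.
\end{proposition}

\subsection{Interpolation by powers}

\begin{lemma}\label{Powers}
Let $D$ be a countable reduced t-complete group, $Q$ a prime quotient of $D$, and $M$ a nontrivial normal subgroup of $Q$. Then some polynomial in one variable, with coefficients in $M$ and positive exponent sum, takes only finitely many values on some nontrivial normal subgroup of $Q$.
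\end{lemma}

\begin{proof}
Suppose not; in particular, $Q$ is infinite. Enumerate $D=\{e_1,e_2,\dots\}$ without repetition, and denote images in $Q$ by bars. Let $\nu(e)$ be the least $k$ with $\bar e_k=\bar e$, and let $\widetilde M$ be the preimage of $M$ in $D$.

Let $\mathcal C_k$ be the set of all $c\in D\ast\langle t\rangle$ with $c(D)\subseteq\widetilde M$ and $c(e_j)=1$ for all $j<k$. We choose $c_k\in\mathcal C_k$ by induction. Let $P_k$ be the composition of the polynomials
\[
c_1(e_k)t^2,\quad c_2(e_k)t^3,\quad\dots,\quad c_{k-1}(e_k)t^k,
\]
the first being outermost, with $P_1(t)=t$. We put $f(e_k)=P_k(c_k(e_k))$ and arrange that
\[
\nu(f(e_k))>\nu(e_k).\tag{5.1}
\]

Suppose first that $\nu(e_k)=j<k$. Put $c_k=1$. The elements $c_i(e_k)$ and $c_i(e_j)$ have the same image in $Q$ for all $i\leqslant k$, and $c_i(e_j)=1$ for $i>j$. So $f(e_k)$ and $f(e_j)$ have the same image, and (5.1) follows by induction.

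Now suppose that $\nu(e_k)=k$. The set $\mathcal C_k$ is the intersection of $k$ normal subgroups of $D\ast\langle t\rangle$, which contain $\widetilde M,te_1^{-1},\dots,te_{k-1}^{-1}$, respectively. The epimorphism $D\ast\langle t\rangle\rightarrow Q$, $c\mapsto\overline{c(e_k)}$, is nontrivial on each of them. Since $\mathcal C_k$ contains their iterated commutator and $Q$ is prime, the image of $\mathcal C_k$ is a nontrivial normal subgroup. The image of $P_k$ over $Q$ has coefficients in $M$ and exponent sum $k!$. By our assumption it takes infinitely many values on this normal subgroup. So some $c_k\in\mathcal C_k$ satisfies (5.1).

Solve in $D$ the triangular system
\[
x_j=y_{j,1},\qquad y_{j,k}=c_k(x_{j+1})\,y_{j,k+1}^{\,k+1}\qquad(j,k\in\N).
\]
If $x_{j+1}=e_k$, then $y_{j,i}=y_{j,i+1}^{i+1}$ for all $i>k$. Since $D$ is reduced, $y_{j,k+1}=1$, and so $x_j=f(x_{j+1})$. By (5.1), $\nu(x_1)>\nu(x_2)>\dots$, a contradiction.
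\end{proof}

\subsection{Ranks of continuous maps}
We recall the Cantor--Bendixson analysis of a map. Let $\phi$ be a continuous map from a Polish space $Z$ to a countable Hausdorff space. Put $Z_0=Z$. Let $Z_{\alpha+1}$ be the set of points of $Z_\alpha$ at which $\phi|_{Z_\alpha}$ is not locally constant, and take intersections at limit ordinals. These sets are closed. By Baire's theorem they decrease strictly until they become empty. We set $\rk_\phi(z)=\alpha$ if $z\in Z_\alpha\setminus Z_{\alpha+1}$. The definition gives:
\begin{enumerate}
\item[(R1)] All $z'$ sufficiently close to $z$ satisfy $\rk_\phi(z')\leqslant\rk_\phi(z)$, with strict inequality if $\phi(z')\neq\phi(z)$.
\item[(R2)] If $\gamma<\rk_\phi(z)$, then there are $z'$ arbitrarily close to $z$ with $\phi(z')\neq\phi(z)$ and $\rk_\phi(z')\geqslant\gamma$.
\end{enumerate}
By transfinite induction, $\rk_\phi$ is the least ordinal-valued function with property (R1). This has two consequences, where $\oplus$ is the natural sum of ordinals and all maps are continuous:
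\begin{enumerate}
\item[(R3)] $\rk_{\phi\circ\sigma}\leqslant\rk_\phi\circ\,\sigma$ for any map $\sigma$ from a Polish space to $Z$.
\item[(R4)] If $\psi(z)$ is determined by $\phi_1(z),\dots,\phi_k(z)$, then $\rk_\psi\leqslant\rk_{\phi_1}\oplus\dots\oplus\rk_{\phi_k}$.
\end{enumerate}

\begin{lemma}\label{Rank}
Let $Q$ be a countable t-complete group. Let $M_1\geqslant M_2\geqslant\dots$ be normal subgroups of infinite exponent with trivial intersection, such that each nontrivial normal subgroup of $Q$ contains some $M_n$. Then there is $n$ such that no polynomial in one variable, with coefficients in $M_n$ and positive exponent sum, is constant on any $M_l$.
\end{lemma}

\begin{proof}
Give $Q$ the Hausdorff group topology with neighborhood base $\{M_l\}$. Let $\Xi$ be the set of all sequences $\xi=(f_1,f_2,\dots)$ of polynomial maps $f_n:Q^{k_n}\rightarrow Q^{k_{n-1}}$, where $k_0=1$, with the following property: for each $l$, the image of some $f_1\circ\dots\circ f_n$ lies in one coset of $M_l$. This is a $G_\delta$ subset of a countable power of a countable discrete space, so it is Polish.

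By t-completeness the images of the maps $f_1\circ\dots\circ f_n$ have a common point $v(\xi)$. It is unique, and $v:\Xi\rightarrow Q$ is continuous. Given a polynomial $w$ and $\xi_1,\dots,\xi_k\in\Xi$, we define $w(\xi_1,\dots,\xi_k)\in\Xi$ by taking the termwise Cartesian product of the sequences $\xi_i$ and placing $w$ in front. This operation is continuous, and
\[
v(w(\xi_1,\dots,\xi_k))=w(v(\xi_1),\dots,v(\xi_k)).
\]

For $g\in Q$ put $\phi_g(\xi)=v(\xi)gv(\xi)^{-1}$ and $\rk_g=\rk_{\phi_g}$. Let $\lambda(g)$ be the least ordinal greater than all values of $\rk_g$.

\medskip
{\bf Claim 1.} The ordinals below $\lambda(g)$ are closed under $\oplus$.

Fix $\eta\in\Xi$ and put $b=v(\eta)$. Define a map on $\Xi\times\Xi$ by
\[
\Phi(\xi,\eta')=\phi_g(\xi b^{-1}\eta')=v(\xi)b^{-1}\,\phi_g(\eta')\,b\,v(\xi)^{-1}.
\]
We show by induction on $\rk_g(\xi)$ that
\[
\rk_\Phi(\xi,\eta)\geqslant\rk_g(\eta)+\rk_g(\xi).
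\]
For fixed $\xi$, the value $\Phi(\xi,\eta')$ determines $\phi_g(\eta')$. So $\rk_\Phi(\xi,\eta)\geqslant\rk_g(\eta)$ by (R3) and (R4). Now let $\gamma<\rk_g(\xi)$. By (R1) and (R2) there are $\xi'$ arbitrarily close to $\xi$ with $\phi_g(\xi')\neq\phi_g(\xi)$ and $\gamma\leqslant\rk_g(\xi')<\rk_g(\xi)$. Since $\Phi(\,\cdot\,,\eta)=\phi_g$, property (R1) and induction give
\[
\rk_\Phi(\xi,\eta)>\rk_\Phi(\xi',\eta)\geqslant\rk_g(\eta)+\gamma .
\]
This completes the induction.

By (R3), $\rk_g(\xi b^{-1}\eta)\geqslant\rk_g(\eta)+\rk_g(\xi)$. So the ordinals below $\lambda(g)$ are closed under addition. Hence $\lambda(g)$ is a power of $\omega$, and the claim follows.

\medskip
Choose $g\neq1$ with minimal $\lambda(g)$. Discarding finitely many $M_n$, we may assume that $M_1$ lies in the normal closure of $g$. Suppose that the lemma fails. Then for each $n$ there is a polynomial with coefficients in $M_n$ and exponent sum $m_n>0$ which is constant on some $M_l$. Collecting the powers of the variable on one side, we obtain a polynomial
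\[
q_n(t)=\prod_i t^{k_i}c_it^{-k_i},\qquad c_i\in M_n,
\]
such that $q_n(t)=t^{m_n}$ for all $t\in M_l$. We have $q_n(Q)\subseteq M_n$ and $q_n(1)=1$. Thus $\tau=(q_2,q_3,\dots)$ lies in $\Xi$, and $v(\tau)=1$. Put $\psi=q_1\circ v$.

\medskip
{\bf Claim 2.} $\rk_\psi(\tau)<\lambda(g)$.

Indeed, $q_1(t)$ is a product of finitely many polynomials $w_i(t)g^{\pm1}w_i(t)^{-1}$. So $\psi(\xi)$ is determined by the values $\phi_g(w_i(\xi))$. Now apply (R3), (R4) and Claim~1.

\medskip
Choose $n$ so large that (R1) holds for $\psi$ at $\tau$ on all sequences beginning with $q_2,\dots,q_n$. On some $M_l$ we have $q_1\circ\dots\circ q_n(t)=t^m$, where $m=m_1\cdots m_n$. Choose $b\in M_l$ with $h=b^m\neq1$. Let $\sigma(\xi)\in\Xi$ be obtained by placing the polynomials $q_2,\dots,q_n,\,tbt^{-1}$ in front of $\xi$. Then $\sigma$ is continuous and $\psi\circ\sigma=\phi_h$. This map never takes the value $1=\psi(\tau)$. By (R3) and (R1),
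\[
\rk_h(\xi)\leqslant\rk_\psi(\sigma(\xi))<\rk_\psi(\tau)\qquad\text{for all }\xi\in\Xi .
\]
So $\lambda(h)\leqslant\rk_\psi(\tau)<\lambda(g)$, contrary to the choice of $g$.
\end{proof}

\subsection{Proof of Proposition~\ref{Hyper}}
Suppose that a nontrivial normal subgroup $K$ of $\bar D$ is a counterexample. Choose $g_1\in K\setminus\{1\}$. Given $g_n\neq 1$, with normal closure $K_n\leqslant K$, the subgroup $[K_n,K_n]$ is nontrivial and so has infinite exponent. Let $g_{n+1}\neq1$ be the $n!$-th power of one of its elements.

Let $Q$ be the quotient of $\bar D$ by a normal subgroup which is maximal among those containing no $g_n$. Let $M_n\neq1$ be the image of $K_n$ in $Q$. Every nontrivial normal subgroup of $Q$ contains $M_n$ for all large $n$. Hence $Q$ is prime, and all its nontrivial normal subgroups have infinite exponent. Put $S=\bigcap M_n$.

\medskip
{\it Case 1.} Suppose that $S=1$. If a polynomial takes finitely many values on some $M_l$, then these values are distinct modulo some $M_{l'}\leqslant M_l$, and so the polynomial is constant on $M_{l'}$. Thus Lemma~\ref{Powers}, applied to each $M_n$, contradicts Lemma~\ref{Rank}.

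\medskip
{\it Case 2.} Suppose that $S\neq1$. Then $S$ is the smallest nontrivial normal subgroup of $Q$. By Lemma~\ref{Powers}, a polynomial with coefficients in $S$ and exponent sum $m>0$ takes finitely many values on $S$. Collect the powers of the variable on one side. We obtain $C\in\N$ and a finite set $F\subseteq S$ such that each $m$-th power in $S$ is a product of at most $C$ conjugates in $S$ of elements of $F$.

The $m$-th powers generate a nontrivial characteristic subgroup of $S$, so they generate $S$. Therefore $S$ is the normal closure of $F$ in itself, and it has a simple quotient $T=S/S_0$. The $Q$-conjugates of $S_0$ intersect trivially, so $S$ embeds in a Cartesian power of $T$. Hence $T$ has infinite exponent. But $T$ is weakly t-complete by Lemma~\ref{Basic}, and so it is finite by Proposition~\ref{Simple}. This is a contradiction. \hfill$\Box$

\section{A finiteness theorem for t-complete groups}\label{Finiteness}

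\begin{theorem}\label{Main}
A countable t-complete group $D$ which contains none of the groups $(*)$ is finite.
\end{theorem}

The proof occupies this section and uses three classical theorems.
\begin{itemize}
\item Every infinite locally finite group has an infinite abelian subgroup (Hall and Kulatilaka~\cite{HK}, Kargapolov).
\item Finite groups of odd order are solvable (Feit and Thompson~\cite{FT}).
\item If the center of $K$ has finite index $n$, then $[K,K]$ is finite of exponent dividing $n$ (Schur; see~\cite[10.1.4]{Ro}).
\end{itemize}
Abelian groups are written additively when they are viewed as modules. We write $A[k]=\{x\in A\mid kx=0\}$, and call $A$ \emph{separated} if $\bigcap_k kA=0$.

\subsection{Preliminary reductions}
Let $A\leqslant D$ be abelian. Each $A[p]$ is finite and $A$ is reduced, so the primary components of $A$ are finite. Moreover, $A$ is separated. Indeed, if $a\in\bigcap kA$, then the sets $\{x\mid n!\,x=a\}$ are finite and nonempty. K\"onig's lemma gives a sequence with $x_1=a$ and $x_n=(n+1)x_{n+1}$, so $a=0$. The Hall--Kulatilaka theorem now implies:
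\begin{enumerate}
\item[(F)] A locally finite subgroup of $D$ whose element orders involve only finitely many primes is finite.
\end{enumerate}

The orders of the Sylow $2$-subgroups of finite normal subgroups of $D$ are bounded, since otherwise an ascending union of them would contradict (F). Choose a finite normal subgroup $W$ for which this order is maximal. The group $D/W$ is reduced by K\"onig's lemma, and it has no infinite elementary abelian subgroup by (F). Replacing $D$ by $D/W$, we assume that \emph{all finite normal subgroups of $D$ have odd order}.

\subsection{A faithful module}
Let $A$ be a maximal abelian normal subgroup of $D$. Let $B/A$ be maximal among the abelian normal subgroups of $D/A$ contained in $C_D(A)/A$. Then $[B,B]\leqslant A=Z(B)$. Conjugation makes
\[
L_1=A,\qquad L_2=B/A,\qquad L=L_1\oplus L_2
\]
into $D$-modules.

\begin{lemma}\label{Module}
\begin{enumerate}
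\item The group $L$ is separated.
\item The kernel of the action of $D$ on $L$ is $B$.
\item For each $k\in\N$ there is a homomorphism of $D$-modules $L_2[k]\rightarrow L_1/kL_1$ with finite kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The commutator map embeds $L_2$ in $\Hom(B,A)$, which is separated because $A$ is.

(2) First we show that $C_D(B)=A$. Otherwise Proposition~\ref{Hyper} gives a normal subgroup $K$ of $D$ with $A<K\leqslant C_D(B)$ such that $K/A$ is abelian or has finite exponent.

In the latter case $K/A$ is locally finite by Proposition~\ref{Exponent}. Apply Schur's theorem to the finitely generated subgroups of $K$. It shows that $[K,K]$ is locally finite and involves only primes dividing the exponent of $K/A$. By (F), $[K,K]$ is finite. It has odd order, so $K$ is solvable.

Passing to a term of the derived series of $K/A$, we may therefore assume that $K/A$ is abelian. Then $KB/A$ is abelian, so $K\leqslant B$ by maximality. Hence $K\leqslant Z(B)=A$, a contradiction.

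Now let $X\geqslant B$ be the kernel of the action on $L$. Automorphisms of $B$ which are trivial on $A$ and on $B/A$ commute with each other. So $[X,X]\leqslant C_D(B)=A$, and $X=B$ by maximality.

(3) Let $E\leqslant B$ be the preimage of $L_2[k]$. For $b,b'\in E$ we have $[b,b']^k=[b^k,b']=1$. The $2$-component of $A$ is a finite normal subgroup of $D$, so it is trivial. Thus the order of $[b,b']$ is odd and divides $k$, and hence divides $k(k-1)/2$. It follows that $b\mapsto b^k$ is a homomorphism $E\rightarrow A$. Its kernel $E_0$ is nilpotent of finite exponent, so it is finite by (F). The induced map $L_2[k]\rightarrow L_1/kL_1$ has kernel $E_0A/A$.
\end{proof}

Let $R$ be the image of $\Z D$ in $\End(L)$, and put $R_{\Q}=R\otimes\Q$. A polynomial $\theta$ in one variable with $\theta(1)=1$ can be written as $\prod g_it^{k_i}g_i^{-1}$. It induces on $L_1$ and $L_2$ the operator $\theta'=\sum k_ig_i\in R$. Compositions of such polynomials correspond to products of the operators.

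The next lemma adapts the classical argument for countable reduced abelian groups~\cite{Sa}.

\begin{lemma}\label{Linear}
Let $\theta_1,\theta_2,\dots$ be polynomials over $D$ in one variable with $\theta_n(1)=1$. Suppose that the system
\[
x_n=\theta_n(x_{n+1})^n\qquad(n\in\N)\tag{6.1}
\]
has only the trivial solution in $D/B$. Then $\theta_1'\cdots\theta_n'=0$ in $R_{\Q}$ for some $n$.
\end{lemma}

\begin{proof}
Put $r_0=1$ and $r_n=n!\,\theta_1'\cdots\theta_n'$. For any $c_n\in B$, the system $x_n=c_n\theta_n(x_{n+1})^n$ has a solution in $D$, and by assumption this solution lies in $B$. Pass to $L_2$. We see that for any sequence $v_n\in L_2$ there is $x\in L_2$ with
\[
x-\sum_{j=1}^nr_{j-1}v_j\in r_nL_2\qquad\text{for all }n.
\]
The subgroups $r_nL_2$ decrease, and they have trivial intersection since $L_2$ is separated. If none of them were zero, we would obtain $2^{\aleph_0}$ distinct elements $x$. So $r_nL_2=0$ for large $n$.

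A solution of (6.1) in $D/A$ lies in $L_2$, and its terms are divisible by all natural numbers. So it is trivial. Repeating the argument with $c_n\in A$ gives $r_nL_1=0$ for large $n$.
\end{proof}

\subsection{Unipotent elements}
Let $N$ be the set of $u\in D$ such that $u-1$ is nilpotent in $R_{\Q}$. Clearly $B\subseteq N$. The property in the next lemma is T-nilpotence in the sense of Bass.

\begin{lemma}\label{Tnil}
The set $N$ is a normal subgroup of $D$. For every sequence $u_1,u_2,\dots$ in $N$ there is $n$ with $(u_1-1)\cdots(u_n-1)=0$ in $R_{\Q}$.
\end{lemma}

\begin{proof}
Let $D_n$ be the kernel of the action of $D$ on $L/n!L$. By Lemma~\ref{Module}, $\bigcap D_n=B$. Let $I_n$ be the ideal of $R_{\Q}$ spanned by the elements $(g-1)h$ with $g\in D_n$ and $h\in D$. Put $I=\bigcap I_n$.

The polynomial $[g,ht^kh^{-1}]$ takes values in $D_n$ and induces $k(g-1)h$. Taking products, we see that each $s_n\in I_n$ has a nonzero multiple of the form $\theta_n'$, where $\theta_n(1)=1$ and $\theta_n(D)\subseteq D_n$. For such polynomials, a solution of (6.1) in $D/B$ satisfies $x_j\in D_n/B$ for all $j\leqslant n$, so it is trivial. By Lemma~\ref{Linear}, for each sequence $s_1,s_2,\dots$ in $I$ some product $s_1\cdots s_n$ vanishes. It therefore suffices to prove that $N=\{u\in D\mid u-1\in I\}$.

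The inclusion $\supseteq$ follows from what we just proved. Conversely, let $u\in N$, say $k(u-1)^j=0$ in $R$. Call a $\langle u\rangle$-module \emph{good} if some positive power of $u$ is unipotent on it. Finite modules are good, and goodness passes to submodules, quotients and extensions. The modules $L_i/L_i[k]$ are good. Since $L_1[k]$ is finite, $L_1$ is good. By Lemma~\ref{Module}(3), $L_2[k]$ is good, and hence so is $L$.

A unipotent automorphism of an abelian group of finite exponent has finite order. Thus for each $n$ some positive power $u^m$ lies in $D_n$. In $R_{\Q}$ we have $u^m-1=(u-1)(1+u+\dots+u^{m-1})$. The second factor is $m$ plus a nilpotent element, so it is invertible. Hence $u-1\in I_n$ for all $n$.
\end{proof}

\begin{lemma}\label{Radicable}
Let $M$ be a normal subgroup of $D$ with $B\leqslant M\leqslant N$. If $M/B$ is generated by its $k$-th powers for each $k\in\N$, then $M=B$.
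\end{lemma}

\begin{proof}
Every homomorphism from $M/B$ to a group of finite exponent, or to a separated abelian group, is trivial. We first show:
\begin{quote}
If $M$ acts trivially on the torsion subgroup of $L_i$, then it acts trivially on $L_i$.
\end{quote}
Let $u_1,u_2,\dots\in M$. By Lemma~\ref{Tnil}, some product $(u_2-1)\cdots(u_n-1)$ maps $L_i$ into its torsion subgroup. So $(u_1-1)\cdots(u_n-1)=0$ on $L_i$.

Suppose that $M$ acts nontrivially on $L_i$. Since no infinite sequence has all its partial products nonzero, there is a product $r=(u_1-1)\cdots(u_n-1)$, possibly empty, such that on $L_i$
\[
r(u-1)\neq0\ \text{ for some }u\in M,\qquad r(u-1)(u'-1)=0\ \text{ for all }u,u'\in M.
\]
Then $u\mapsto r(u-1)$ is a nontrivial homomorphism from $M/B$ to the separated additive group $\End(L_i)$. This contradiction proves the assertion.

The primary components of $L_1$ are finite, so $M$ acts trivially on them, and hence on $L_1$. By Lemma~\ref{Module}(3), $M$ then acts trivially on a finite submodule of $L_2[k]$ and on the quotient by it. So $M$ acts on $L_2[k]$ through a group of exponent dividing $k$, and therefore trivially. Hence $M$ acts trivially on $L_2$, and $M=B$ by Lemma~\ref{Module}(2).
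\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
We claim that $\theta'$ is nilpotent in $R_{\Q}$ whenever $\theta(1)=1$ and $\theta(D)\subseteq N$. Consider a solution of $x_n=\theta(x_{n+1})^n$ in $D/B$, and let $M/B\leqslant N/B$ be the normal closure of its terms. Each $x_n$ is an $n$-th power in $M/B$, and its normal closure contains $x_1,\dots,x_n$. So $M/B$ is generated by its $k$-th powers for each $k$. By Lemma~\ref{Radicable} the solution is trivial, and the claim follows from Lemma~\ref{Linear}.

Suppose that $N\neq D$. By Proposition~\ref{Hyper}, $D/N$ has a nontrivial normal subgroup $K/N$ which is abelian or has finite exponent $e$. Take $g\in K\setminus N$, and put
\[
\theta(t)=[g,[g,t]]\qquad\text{or}\qquad\theta(t)=[g,t]^e,
\]
respectively. Then $\theta(D)\subseteq N$, and $\theta'$ equals $(g-1)^2$ or $e(g-1)$. By the claim $g\in N$, a contradiction.

Thus $N=D$. Applying the claim to $\theta(t)=t$ gives $R_{\Q}=0$, that is, $kL=0$ for some $k\in\N$. Then $L_1=A[k]$ is finite, and $L_2$ is finite by Lemma~\ref{Module}(3). So $B$ is finite, and $D/B$ acts faithfully on the finite group $L$. Hence $D$ is finite. \hfill$\Box$

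\section{Proofs of Theorems~\ref{A}--\ref{C} and applications}\label{Applications}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $D$ be as in Proposition~\ref{Stable}. If $D$ is finite, then (1) holds with $V=\varphi^{-1}(D)$. If $D$ is infinite, then (2) holds by Theorem~\ref{Main}. The two alternatives clearly exclude each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{A} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Proposition~\ref{Stable} and Theorem~\ref{Main} give $(1)\Rightarrow(4)$.

Conversely, suppose that $E\leqslant G$ is one of the groups $(*)$. The group $\Pi=\Z^{\N}/\bigoplus_{\N}\Z$ is torsion-free of infinite rank, so it maps onto every countable divisible abelian group. Also, $\Pi/p\Pi$ has infinite dimension for each prime $p$. Hence $\Pi$ maps onto $E$. The resulting homomorphism $\Z^{\N}\rightarrow E$ is surjective on each neighborhood in the Polish group $\Z^{\N}$, so (3) fails. Its composition with the exponent sum map $\HEG\rightarrow\Z^{\N}$ is surjective on each $\HEG^n$, so (4) fails.
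\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
A torsion-free group without $\Q$ contains none of the groups $(*)$ and no nontrivial finite subgroup. If it is countable, then it is cm-slender and n-slender by Theorem~\ref{B}. For the converse, use the last construction with $E=\Q$ or $E=\Z/p\Z$.
\end{proof}

Abelian subgroups are finitely generated in $\operatorname{GL}_n(\Z)$ (Mal'cev), in mapping class groups~\cite{BLM}, in $\Out(F_n)$~\cite{BL}, and in groups acting properly and cocompactly on CAT(0) spaces~\cite[II.7.6]{BH}. So the following corollary of Theorem~\ref{B} applies to all of them.

\begin{corollary}\label{Examples}
Let $G$ be a countable group whose abelian subgroups are finitely generated. Then every homomorphism from a \v{C}ech-complete group to $G$ is almost continuous, and every homomorphism $\HEG\rightarrow G$ maps some $\HEG^n$ to a finite group.
\end{corollary}

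\begin{corollary}
Let $N$ be a dense normal subgroup of countably infinite index in a \v{C}ech-complete group $H$. Then $H/N$ contains one of the groups $(*)$, and it has no general type action on a hyperbolic space.
\end{corollary}

\begin{proof}
Every neighborhood maps onto $H/N$. Apply Theorems~\ref{A} and~\ref{D}.
\end{proof}

\end{document}
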